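\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lloc}{\mathrm L^1_{\mathrm{loc}}}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[2]{\par\medskip\noindent\underline{Step #1.} \emph{#2.}}

\begin{document}

\title[Singular limit for arbitrary monotone kernels]{Singular limit for nonlocal conservation laws with arbitrary monotone kernels}
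\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit $\eps\searrow0$ in the traffic model $\pt u_\eps+\px(V(u_\eps\ast\gamma_\eps)u_\eps)=0$, where $\gamma_\eps=\eps^{-1}\gamma(\cdot/\eps)$. The kernel $\gamma$ is any bounded, one-sided, monotone probability density, and the initial datum is any measurable function with values in $[0,1]$. We prove three results. First, for every non-increasing Lipschitz velocity $V$, the averages $u_\eps\ast\gamma_\eps$ converge to the entropy solution of the local conservation law in $\mathrm C([0,T];\Lloc)$. This answers a question of Coclite, De Nitti, and Huang, and requires no nonlinearity of the flux. Second, if $V$ is smooth and $V'<0$ in $]0,1[$, then the densities $u_\eps$ themselves converge in the same topology. Third, the latter statement is false for Lipschitz velocities: for the piecewise constant kernel and a strictly decreasing velocity with one corner, a Riemann datum generates oscillations of order one that persist in the limit.
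\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nonlocal conservation laws}

In the nonlocal version of the Lighthill--Whitham--Richards traffic model, drivers choose their speed from a weighted average of the density ahead of them. The density $u_\eps$ solves
\begin{align}\label{eq:cl}
\begin{cases}
\pt u_\eps+\px\big(V(w_\eps)\,u_\eps\big)=0, & t>0,\ x\in\R,\\
u_\eps(0,x)=u_0(x), & x\in\R,
\end{cases}
\end{align}
where $w_\eps\coloneqq\gamma_\eps\ast u_\eps$ is the \emph{nonlocal impact} and $\gamma_\eps\coloneqq\eps^{-1}\gamma(\cdot/\eps)$. Our standing assumptions on the \emph{initial datum}, the \emph{velocity}, and the \emph{kernel} are
\begin{align}
&u_0\in\mathrm L^\infty(\R),\qquad 0\le u_0\le1;\label{ass:u0}\\
&V\in\mathrm{Lip}([0,1]),\qquad V\text{ is non-increasing};\label{ass:V}\\
&\gamma\in\mathrm{BV}(\R),\quad \gamma\ge0,\quad \textstyle\int_\R\gamma=1,\quad \supp\gamma\subset\,]-\infty,0],\quad \gamma\text{ is non-decreasing in }]-\infty,0[.\label{ass:gamma}
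\end{align}
They guarantee that \eqref{eq:cl} has a unique bounded weak solution $u_\eps\in\mathrm C(\R_+;\Lloc(\R))$, where $\R_+\coloneqq[0,\infty[$, and that
\begin{align}\label{eq:max}
\operatorname{ess\,inf}u_0\le u_\eps\le\operatorname{ess\,sup}u_0;
\end{align}
see \cite[Proposition 2.1]{CCMS23} and \cite[Section 2]{KP26}.

\subsection{Nonlocal-to-local singular limit problem}

Set $f(\xi)\coloneqq\xi V(\xi)$. Throughout the paper, $u\in\mathrm C(\R_+;\Lloc(\R))$ denotes the entropy solution \cite{Kru70,Daf16} of
\begin{align}\label{eq:local}
\pt u+\px f(u)=0,\qquad u(0,\cdot)=u_0.
\end{align}
The singular limit problem asks whether $w_\eps$ and $u_\eps$ converge strongly to $u$ as $\eps\searrow0$.

The first positive answers concerned monotone data \cite{KP19}, one-sided Lipschitz data away from vacuum \cite{CCMS21}, and the exponential kernel \cite{BS20,BS21,CCDKP23}. The total variation of $u_\eps$ can blow up \cite{CCMS21}, and so most later work has focused on $w_\eps$. Colombo, Crippa, Marconi, and Spinolo \cite{CCMS23} proved that $w_\eps\to u$ for convex kernels and $\mathrm{BV}$ data. They also showed that, for every kernel satisfying \eqref{ass:gamma}, any strong limit of $w_\eps$ is entropy admissible.

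The work closest to ours is that of Coclite, De Nitti, and Huang \cite{CDH25}. By compensated compactness, they obtained $w_\eps\to u$ in $\Lloc(\R_+\times\R)$ for $u_0\in\mathrm L^1\cap\mathrm L^\infty$, provided that $f$ is affine on no interval, in two cases:
\begin{itemize}
\item $\gamma'>0$ almost everywhere in $]-\infty,0[$;
\item $\gamma=\mathds 1_{[-1,0]}$ and $V(\xi)=1-\xi$.
\end{itemize}
They left open the case of a kernel that satisfies only \eqref{ass:gamma}. Keimer and Pflug \cite{KP26} have since treated all such kernels, and more general models, by passing to the Hamilton--Jacobi equation. Their theorem gives weak-$\ast$ convergence of $u_\eps$ and $w_\eps$.

Less is known about strong convergence of the density $u_\eps$. For general data, it was proved for the exponential kernel in \cite{CCDKP23,CDH25}. De Nitti and Huang \cite{DH25} extended it to a class of convex kernels by studying a Volterra equation.

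\subsection{Main results}

Our first theorem settles the problem for the nonlocal impact.

\begin{theorem}[Convergence of the nonlocal impact]\label{th:w}
Assume \eqref{ass:u0}--\eqref{ass:gamma}. Then $w_\eps\to u$ in $\mathrm C([0,T];\Lloc(\R))$ as $\eps\searrow0$, for every $T>0$.
\end{theorem}

Compared with \cite{CDH25}, there is no further condition on the kernel, on the velocity, or on the flux. The datum need not be integrable, and the convergence is uniform in time. Since $w_\eps$ is bounded, it converges in $\mathrm L^2_{\mathrm{loc}}$ too. Hence the $\mathrm W^{-1,2}_{\mathrm{loc}}$-compactness of the entropy production of $w_\eps$, proved in \cite{CDH25} in the two cases above, also holds under \eqref{ass:u0}--\eqref{ass:gamma} alone.

The natural next question is whether $u_\eps$ converges strongly in the same generality. The difficulty is already visible for $\gamma=\mathds 1_{[-1,0]}$: any $\eps$-periodic profile has constant $w_\eps$ and travels without damping. Nevertheless, for smooth velocities the answer is positive for every kernel.

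\begin{theorem}[Convergence of the density]\label{th:u}
Assume \eqref{ass:u0}--\eqref{ass:gamma} and $V\in\mathrm C^\infty([0,1])$. Then
\[
(u_\eps-u)\,\mathds 1_{\{V'(u)\neq0\}}\to0\quad\text{in }\Lloc(\R_+\times\R).
\]
If $V'<0$ in $]0,1[$, then $u_\eps\to u$ in $\mathrm C([0,T];\Lloc(\R))$ for every $T>0$.
\end{theorem}

Vacuum, inflection points of $f$, and intervals on which $f$ is affine are all allowed. The earlier results for the exponential kernel cover Lipschitz velocities, which Theorem~\ref{th:u} does not. For general kernels, such an extension is impossible.

\begin{theorem}[Persistent oscillations]\label{th:counter}
Let $0\le\alpha\le2^{-16}$ and
\[
\gamma=\mathds 1_{[-1,0]},\qquad V(\xi)=\min\big\{1-\xi,\ \tfrac12+\alpha\big(\tfrac12-\xi\big)\big\},\qquad u_0=\tfrac34\mathds 1_{]-\infty,0[}+\tfrac14\mathds 1_{]0,\infty[}.
\]
There is $c>0$ such that
\[
\liminf_{\eps\searrow0}\int_0^{t/2}|u_\eps(t,x)-u(t,x)|\dd x\ge c\,t\qquad\text{for every }t>0.
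\]
In particular, no sequence $u_{\eps_n}$ with $\eps_n\searrow 0$ converges strongly in $\Lloc(\R_+\times\R)$.
\end{theorem}

For $\alpha>0$, this example has $V'\le-\alpha$, a uniformly concave flux, and a monotone datum away from vacuum.

The proof of Theorem~\ref{th:w} rests on a rigidity lemma: a profile that dissipates no entropy has constant velocity. The proof of Theorem~\ref{th:u} rests on a family of entropies that depend on both $u_\eps$ and $w_\eps$. They show that oscillations of $u_\eps$ cannot be created along the characteristics of \eqref{eq:local}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes the notation and recalls the structure of bounded entropy solutions. Section~\ref{sec:entropy} contains the entropy balances for $w_\eps$ and $u_\eps$. The three theorems are proved in Sections~\ref{sec:w}, \ref{sec:u}, and \ref{sec:counter}. Section~\ref{sec:conclusion} lists the questions that remain open.

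\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $L>0$ be a Lipschitz constant of $V$, and set
\[
v_\eps\coloneqq V(w_\eps),\qquad \theta(x)\coloneqq e^{-|x|},\qquad q(a,k)\coloneqq\sgn(a-k)\big(f(a)-f(k)\big),
\]
with $\sgn0=0$. Constants denoted by $C$ never depend on $\eps$.

By \eqref{ass:gamma}, there is a finite non-negative measure $\mu$ on $]0,\infty[$ such that $\gamma(-s)=\mu(]s,\infty[)$ for a.\,e.\ $s>0$. It satisfies $\int s\dd\mu(s)=1$. For a bounded function $g$, we write $g^s\coloneqq g(\cdot+\eps s)$. Then, almost everywhere,
\begin{align}\label{eq:nabla}
\nabla_\eps g\coloneqq\px(\gamma_\eps\ast g)=\frac1\eps\int(g^s-g)\dd\mu(s).
\end{align}
In particular,
\begin{align}\label{eq:w}
\px w_\eps=\nabla_\eps u_\eps,\qquad \pt w_\eps=-\nabla_\eps(u_\eps v_\eps).
\end{align}
Thus $w_\eps$ and $v_\eps$ are Lipschitz for fixed $\eps$. The flow of $v_\eps$ is bi-Lipschitz on bounded time intervals. Along almost every trajectory, $u_\eps$ is Lipschitz and $(\pt+v_\eps\px)u_\eps=-u_\eps\px v_\eps$.

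\subsection{Structure of entropy solutions}
The following result of Bianchini and Marconi is used only for Theorem~\ref{th:u}. See \cite[Theorem 2 and Sections 2, 4, 5]{BM17} and the summary in \cite[Section 1]{Mar18}.

\begin{proposition}[Structure of entropy solutions]\label{prop:BM}
Let $f$ be smooth and let $u$ be a bounded entropy solution of \eqref{eq:local}. For a suitable representative of $u$, there is a partition $]0,\infty[\,\times\R=\mathcal A\cup\mathcal B\cup\mathcal C$ with the following properties.
\begin{enumerate}[(a)]
\item $\mathcal A$ is covered by countably many Lipschitz curves $x=\Gamma(t)$.
\item $\mathcal B$ is a countable union of open regions
\[
\Omega=\{t_0<t<t_1,\ \Gamma_-(t)<x<\Gamma_+(t)\},\qquad \Gamma_-(t_0)=\Gamma_+(t_0),
\]
where $\Gamma_\pm$ are Lipschitz characteristics. In each region, $u$ is locally $\mathrm{BV}$ and monotone in $x$, and $f'(u)$ is locally Lipschitz.
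\item $\mathcal C$ is a union of pairwise disjoint segments issuing from $t=0$. Outside a Lebesgue-negligible subset of $\mathcal C$, the function $u$ is constant along each segment, and the speed of the segment is $f'(u)$.
\end{enumerate}
\end{proposition}

At almost every time, a \emph{characteristic} either moves with speed $f'(u)$ or is an admissible shock. In both cases Lax's inequalities hold. All that we need about the curves in (b) is the resulting property
\begin{align}\label{eq:Lax}
f'\big(u(t,\Gamma_-(t)+)\big)\le\dot\Gamma_-(t),\qquad f'\big(u(t,\Gamma_+(t)-)\big)\ge\dot\Gamma_+(t)\qquad\text{for a.\,e. }t\in\,]t_0,t_1[.
\end{align}

\section{Entropy balance}\label{sec:entropy}

Two quantities govern the entropy production:
\[
\mathcal D_\eps\coloneqq\frac1\eps\int u_\eps^s\,|v_\eps^s-v_\eps|^2\dd\mu(s),\qquad
\omega_\eps\coloneqq\int_0^\infty\gamma(-s)\,|v_\eps^s-v_\eps|\dd s.
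\]
We also use the entropy pair
\[
\eta_0(\xi)\coloneqq\int_0^1|\xi-k|\dd k=\xi^2-\xi+\tfrac12,\qquad q_0(\xi)\coloneqq\int_0^1q(\xi,k)\dd k.
\]
The first balance is a version for Kruzhkov's entropies of the computations in \cite{CCMS23} and \cite[Proposition 3.1]{CDH25}.

\begin{proposition}[Entropy balance for $w_\eps$]\label{prop:w}
Assume \eqref{ass:u0}--\eqref{ass:gamma}. For every $k\in[0,1]$,
\begin{align}\label{eq:balance-w}
\pt|w_\eps-k|+\px q(w_\eps,k)=\px e_{\eps,k}-D_{\eps,k},
\end{align}
where
\begin{align}\label{eq:bounds-w}
|e_{\eps,k}|\le\omega_\eps,\qquad D_{\eps,k}\ge0,\qquad \mathcal D_\eps\le L\int_0^1D_{\eps,k}\dd k.
\end{align}
Moreover, for $0\le t_1\le t_2$,
\begin{align}\label{eq:diss}
\int_{t_1}^{t_2}\!\!\int_\R\theta\,\mathcal D_\eps\dd x\dd t\le L\int_\R\theta\,\big[\eta_0(w_\eps(t_1))-\eta_0(w_\eps(t_2))\big]\dd x+C(t_2-t_1).
\end{align}
\end{proposition}

\begin{proof}
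\step1{The identity} Let $g\coloneqq u_\eps(v_\eps-V(k))$. By \eqref{eq:w}, $\pt w_\eps+V(k)\px w_\eps=-\nabla_\eps g$. Since $V$ is non-increasing, $\sgn(w_\eps-k)\,g=-|g|$. Multiplying by $\sgn(w_\eps-k)$ therefore gives
\[
\pt|w_\eps-k|+V(k)\px|w_\eps-k|=\nabla_\eps|g|-D_{\eps,k},
\]
with
\[
D_{\eps,k}\coloneqq\frac1\eps\int\big(|g^s|+\sgn(w_\eps-k)\,g^s\big)\dd\mu(s)\ge0.
\]
Now $q(w_\eps,k)=V(k)|w_\eps-k|-w_\eps|v_\eps-V(k)|$. Hence \eqref{eq:balance-w} holds with
\[
e_{\eps,k}\coloneqq\int_0^\infty\gamma(-s)\,u_\eps^s\,\big(|v_\eps^s-V(k)|-|v_\eps-V(k)|\big)\dd s,
\]
and clearly $|e_{\eps,k}|\le\omega_\eps$.

\step2{The dissipation} If $k$ lies strictly between $w_\eps$ and $w_\eps^s$, the integrand in $D_{\eps,k}$ equals
\[
2u_\eps^s|v_\eps^s-V(k)|\ge2u_\eps^s\big(|v_\eps^s-v_\eps|-L|k-w_\eps|\big)^+.
\]
These values of $k$ fill an interval of length at least $|v_\eps^s-v_\eps|/L$. The integral of the right-hand side over this interval is $u_\eps^s|v_\eps^s-v_\eps|^2/L$, which proves \eqref{eq:bounds-w}. To obtain \eqref{eq:diss}, integrate \eqref{eq:balance-w} in $k$ and test it with $\theta$, noting that all fluxes are uniformly bounded.
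\end{proof}

For the second balance, assume that $V$ is smooth. Define
\[
\lambda(\xi)\coloneqq\sqrt{-V'(\xi)},\qquad \Phi_\kappa(a,\xi)\coloneqq\Big(a-\frac\kappa{\lambda(\xi)}\Big)^+\qquad(\kappa>0),
\]
with $\Phi_\kappa(a,\xi)=0$ if $\lambda(\xi)=0$. On $[0,1]^2$, the function $\Phi_\kappa$ vanishes wherever $\lambda(\xi)\le\kappa$. Consequently, for each $\kappa_0>0$, it is Lipschitz in $(\kappa,a,\xi)\in[\kappa_0,\infty[\,\times[0,1]^2$.

\begin{proposition}[Entropy balance for $u_\eps$]\label{prop:u}
Assume \eqref{ass:u0}--\eqref{ass:gamma} and $V\in\mathrm C^3([0,1])$, and let $\kappa_0>0$. There is $C$ such that, for all $\kappa\ge\kappa_0$, the function $\Phi\coloneqq\Phi_\kappa(u_\eps,w_\eps)$ satisfies
\begin{align}\label{eq:balance-u}
\pt\Phi+\px\Big(v_\eps\Phi-\kappa\,\gamma_\eps\ast\big(\lambda(w_\eps)\Phi\big)\Big)\le C\,\mathcal D_\eps.
\end{align}
\end{proposition}

\begin{proof}
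We may assume $\kappa\le\max\lambda$, since otherwise $\Phi=0$.

\step1{Differentiation along the flow} Let $\mathrm D_t\coloneqq\pt+v_\eps\px$. The function $\Phi$ is Lipschitz along almost every trajectory, and $\pt\Phi+\px(v_\eps\Phi)=\mathrm D_t\Phi+\Phi\,\px v_\eps$. By \eqref{eq:w},
\[
\mathrm D_tw_\eps=-\frac1\eps\int u_\eps^s(v_\eps^s-v_\eps)\dd\mu(s),\qquad \px v_\eps=-\lambda(w_\eps)^2\,\nabla_\eps u_\eps.
\]
Hence, almost everywhere on $\{\Phi>0\}$,
\begin{align*}
\mathrm D_t\Phi+\Phi\,\px v_\eps&=\kappa\,\frac{\lambda'(w_\eps)}{\lambda(w_\eps)^2}\,\mathrm D_tw_\eps+\kappa\,\lambda(w_\eps)\nabla_\eps u_\eps\\
&=\kappa\,\nabla_\eps\big(\lambda(w_\eps)u_\eps\big)+\frac\kappa\eps\int u_\eps^s\,\mathcal R(w_\eps,w_\eps^s)\dd\mu(s),
\end{align*}
where
\[
\mathcal R(a,b)\coloneqq\lambda(a)-\lambda(b)-\frac{\lambda'(a)}{\lambda(a)^2}\big(V(b)-V(a)\big).
\]

\step2{The remainder} We claim that
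\begin{align}\label{eq:R}
|\mathcal R(a,b)|\le C\,|V(b)-V(a)|^2\qquad\text{whenever }\lambda(a)\ge\kappa_0.
\end{align}
Choose $r>0$ such that $\lambda\ge\kappa_0/2$ within distance $r$ of $\{\lambda\ge\kappa_0\}$. By monotonicity,
\[
|V(b)-V(a)|\ge\tfrac14\kappa_0^2\min\{|b-a|,r\}.
\]
Both $\mathcal R$ and $\partial_b\mathcal R$ vanish at $b=a$, so Taylor's formula gives \eqref{eq:R} for $|b-a|\le r$. For $|b-a|>r$, it suffices to note that $\mathcal R$ is bounded. Since $\lambda(w_\eps)>\kappa_0$ on $\{\Phi>0\}$, the remainder in Step~1 is at most $C\mathcal D_\eps$.

\step3{Conclusion} We have $\lambda(w_\eps)\Phi=(\lambda(w_\eps)u_\eps-\kappa)^+$. By \eqref{eq:nabla}, it follows that $\nabla_\eps(\lambda(w_\eps)u_\eps)\le\nabla_\eps(\lambda(w_\eps)\Phi)$ on $\{\Phi>0\}$. Almost everywhere on $\{\Phi=0\}$, we have $\mathrm D_t\Phi=0\le\nabla_\eps(\lambda(w_\eps)\Phi)$. Thus, almost everywhere,
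\[
\mathrm D_t\Phi+\Phi\,\px v_\eps\le\kappa\nabla_\eps\big(\lambda(w_\eps)\Phi\big)+C\mathcal D_\eps,
\]
which is \eqref{eq:balance-u}.
\end{proof}

\section{Proof of Theorem~\ref{th:w}}\label{sec:w}

We want to show that $\omega_\eps\to0$. The dissipation $\mathcal D_\eps$ only detects shifts in $\supp\mu$, which may be a single point, and it degenerates at vacuum. The next lemma, in the spirit of the Choquet--Deny theorem \cite{CD60}, overcomes both problems.

\begin{lemma}[Rigidity]\label{lm:rigid}
Let $\rho:\R\to[0,1]$ be a Borel function, $w\coloneqq\gamma\ast\rho$, and $v\coloneqq V(w)$. Suppose that
\begin{align}\label{eq:zero}
\rho(x+s)\big(v(x+s)-v(x)\big)=0\qquad\text{for }(\mathrm dx\otimes\mu)\text{-a.\,e. }(x,s).
\end{align}
Then $v$ is constant.
\end{lemma}

\begin{proof}
The functions $w$ and $v$ are Lipschitz. Almost everywhere,
\begin{align}\label{eq:wprime}
w'(x)=\int\big(\rho(x+s)-\rho(x)\big)\dd\mu(s),\qquad v'w'\le0,\qquad |v'|\le L|w'|.
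\end{align}

\step1{Backward invariance} Let $P\coloneqq\{v'>0\}$. For a.\,e.\ $y\in P$ we have $w'(y)<0$, and so $\rho(y)>0$. By \eqref{eq:zero} and the continuity of $v$, for a.\,e.\ $y\in P$ we have $v(y-s)=v(y)$ for all $s\in\supp\mu$.

Fix $s\in\supp\mu$. The derivatives of two Lipschitz functions agree almost everywhere on the set where the functions agree. Therefore
\begin{align}\label{eq:invariance}
v(y-s)=v(y)\quad\text{and}\quad v'(y-s)=v'(y)\qquad\text{for a.\,e. }y\in P.
\end{align}
In particular, $P-s\subset P$ up to a null set. By induction, \eqref{eq:invariance} holds for every $s$ in the additive semigroup $\Sigma\subset\,]0,\infty[$ generated by $\supp\mu$.

\step2{The set $P$ is negligible} By \cite[Section V.4a]{Fel71}, one of two alternatives holds:
\begin{itemize}
\item $\operatorname{dist}(r,\Sigma)\to0$ as $r\to\infty$;
\item there is $h>0$ such that $\Sigma\subset h\N$ and $nh\in\Sigma$ for all large $n$.
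\end{itemize}

In the first case, apply \eqref{eq:invariance} on a countable dense subset of $\Sigma$. As $v$ is Lipschitz, we find that $\lim_{x\to-\infty}v(x)=v(y)$ for a.\,e.\ $y\in P$. So $v$ is a.\,e.\ constant on $P$. Then $v'=0$ a.\,e.\ on $P$, which means that $|P|=0$.

In the second case, for a.\,e.\ $y\in P$ and all large $n$,
\[
w'(y-nh)\le-v'(y-nh)/L=-v'(y)/L<0.
\]
On the other hand, $\mu$ is concentrated on $h\N$, so the sums in \eqref{eq:wprime} telescope:
\[
\Big|\sum_{n=n_1}^{n_2}w'(y-nh)\Big|\le\int\frac sh\dd\mu(s)=\frac1h\qquad\text{for all }n_1\le n_2.
\]
These two facts are incompatible, so again $|P|=0$.

\step3{Conclusion} We now know that $v$ is non-increasing. If $v'(x)<0$, then $v(x+s)<v(x)$ for every $s>0$. By \eqref{eq:zero}, for a.\,e.\ such $x$ we have $\rho(x+s)=0$ for $\mu$-a.\,e.\ $s$, and hence $w'(x)\le0$. But $v'(x)<0$ requires $w'(x)>0$. Therefore $v'=0$ almost everywhere.
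\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:w}]
\step1{A uniform form of the rigidity lemma} The set $\mathcal U\coloneqq\{\rho\in\mathrm L^\infty(\R):0\le\rho\le1\}$ is compact and metrizable in the weak-$\ast$ topology. For $\rho\in\mathcal U$ and $v=V(\gamma\ast\rho)$, define
\begin{align*}
\mathcal O(\rho)&\coloneqq\int_0^\infty\gamma(-s)\,|v(s)-v(0)|\dd s,\\
\Lambda(\rho)&\coloneqq\iint e^{-2|y|}\rho(y+s)\,|v(y+s)-v(y)|^2\dd y\dd\mu(s).
\end{align*}
If $\rho_n\to\rho$ in $\mathcal U$, the corresponding functions $v_n$ are equi-Lipschitz and converge pointwise, hence locally uniformly. By dominated convergence, $\mathcal O$ and $\Lambda$ are continuous on $\mathcal U$.

Let $\delta>0$. By Lemma~\ref{lm:rigid}, $\Lambda$ is positive on the compact set $\{\mathcal O\ge\delta\}$. As $\mathcal O$ is bounded, there is $C_\delta$ such that
\begin{align}\label{eq:soft}
\mathcal O(\rho)\le\delta+C_\delta\Lambda(\rho)\qquad\text{for all }\rho\in\mathcal U.
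\end{align}

\step2{The flux error vanishes} Applying \eqref{eq:soft} to $\rho(y)=u_\eps(t,x+\eps y)$ gives
\[
\omega_\eps(t,x)\le\delta+C_\delta\,\eps\int_\R e^{-2|y|}\,\mathcal D_\eps(t,x+\eps y)\dd y.
\]
For $\eps\le1$, we have $\theta(x)\le e^{|y|}\theta(x+\eps y)$. Together with \eqref{eq:diss}, this yields
\[
\int_0^T\!\!\int_\R\theta\,\omega_\eps\dd x\dd t\le2\delta T+C\,C_\delta\,\eps\,(1+T).
\]
Since $\delta$ is arbitrary,
\begin{align}\label{eq:omega}
\lim_{\eps\searrow0}\int_0^T\!\!\int_\R\theta\,\omega_\eps\dd x\dd t=0.
\end{align}

\step3{Doubling of variables} We conclude by Kuznetsov's argument \cite{Kuz76}, which was used for convex kernels in \cite{CCMS23}. Let $\varrho\ge0$ be smooth, with unit mass and support in $]0,1[\,\times\,]-1,1[$. For $0<\delta\le1$, set $\varrho_\delta\coloneqq\delta^{-2}\varrho(\cdot/\delta)$ and
\[
G(t,x)\coloneqq\iint|w_\eps(t,x)-u(\tau,y)|\,\varrho_\delta(\tau-t,y-x)\dd y\dd\tau.
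\]
Define $H$ in the same way, with $q(w_\eps(t,x),u(\tau,y))$ in place of the absolute value. Then $|H|\le MG$, where $M$ is a Lipschitz constant of $f$.

Let $\phi\ge0$ be a test function on $]0,\infty[\,\times\R$. We use $\phi(t,x)\varrho_\delta(\tau-t,y-x)$ in \eqref{eq:balance-w} with $k=u(\tau,y)$, and in the entropy inequality for $u$ with $k=w_\eps(t,x)$. After integrating in the remaining variables and adding, we get
\[
\iint\big(G\,\pt\phi+H\,\px\phi\big)\dd x\dd t\ge-\iint\omega_\eps\Big(|\px\phi|+\frac C\delta\,\phi\Big)\dd x\dd t.
\]
Taking $\phi=\psi(t)e^{-Mt}\theta(x)$, with $\psi\geq0$ arbitrary, we deduce
\[
\frac{\mathrm d}{\mathrm dt}\Big(e^{-Mt}\int_\R\theta\,G\dd x\Big)\le\frac C\delta\int_\R\theta\,\omega_\eps\dd x.
\]
For $t\le T$, the integrals $\int\theta\,G\dd x$ and $\int\theta\,|w_\eps-u|\dd x$ differ by at most
\[
\sigma(\delta)\coloneqq\sup_{t\le T,\ 0\le\tau\le\delta,\ |y|\le\delta}\ \int_\R\theta(x)\,|u(t+\tau,x+y)-u(t,x)|\dd x.
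\]
This tends to zero with $\delta$, because $u\in\mathrm C(\R_+;\Lloc(\R))$. We arrive at
\[
\sup_{t\le T}\int_\R\theta\,|w_\eps-u|\dd x\le e^{MT}\Big(\int_\R\theta\,|\gamma_\eps\ast u_0-u_0|\dd x+2\sigma(\delta)+\frac C\delta\int_0^T\!\!\int_\R\theta\,\omega_\eps\dd x\dd t\Big).
\]
By \eqref{eq:omega}, the theorem follows by letting first $\eps$ and then $\delta$ tend to zero.
\end{proof}

\section{Proof of Theorem~\ref{th:u}}\label{sec:u}

In this section $V$ is smooth. Set $\zeta(\xi)\coloneqq\xi\lambda(\xi)$, so that
\begin{align}\label{eq:zeta}
f'(\xi)=V(\xi)-\zeta(\xi)\lambda(\xi),\qquad f(\xi)-\xi f'(\xi)=\zeta(\xi)^2.
\end{align}
Take any sequence $\eps\searrow0$ along which $u_\eps$ generates a Young measure $\nu=\nu_{t,x}$. The difference $u_\eps-w_\eps$ tends to zero weakly, so Theorem~\ref{th:w} shows that the barycenter of $\nu$ is $u$. Define
\[
\Theta\coloneqq\int(a-u)^+\dd\nu(a),\qquad E_\kappa\coloneqq\int\Phi_\kappa(a,u)\dd\nu(a).
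\]
Then $\nu$ is a Dirac mass exactly where $\Theta=0$, and
\begin{align}\label{eq:ThetaE}
\Theta=E_{\zeta(u)}\qquad\text{on }\{\zeta(u)>0\}.
\end{align}

Let $\mm\coloneqq-\pt\eta_0(u)-\px q_0(u)\ge0$ be the entropy dissipation measure of $u$. By \eqref{eq:balance-w}, \eqref{eq:omega}, and Theorem~\ref{th:w}, the functions $\int_0^1D_{\eps,k}\dd k$ converge to $\mm$ in distributions on $]0,\infty[\,\times\R$. Fix $\kappa_0>0$. Using \eqref{eq:bounds-w}, we can pass to the limit in \eqref{eq:balance-u} and obtain
\begin{align}\label{eq:E}
\pt E_\kappa+\px\Big(\big(V(u)-\kappa\lambda(u)\big)E_\kappa\Big)\le C\,\mm\qquad\text{for all }\kappa\ge\kappa_0.
\end{align}
The map $\kappa\mapsto E_\kappa(t,x)$ is Lipschitz on $[\kappa_0,\infty[$, uniformly in $(t,x)$.

The source in \eqref{eq:E} has no useful sign. However, by \eqref{eq:zeta}, the transport speed for $\kappa=\zeta(u)$ is the characteristic speed $f'(u)$, and almost no characteristic feels the measure $\mm$. The next lemma makes this precise for
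\[
Z\coloneqq\Theta^2\,\mathds 1_{\{\zeta(u)>\kappa_0\}}.
\]
Steps 1--3 of its proof follow \cite[Section 5]{BM17}.

\begin{lemma}[Monotonicity along characteristics]\label{lm:tube}
Let $0\le t_1<\bar t<t_2<\infty$, let $I\coloneqq\,]t_1,t_2[$, and let $S\subset\R$ be a bounded Borel set. Suppose that the segments
\[
\ell(t,\xi)\coloneqq\xi+(t-\bar t)\,b(\xi),\qquad t\in I,\ \xi\in S,
\]
are pairwise disjoint. Suppose also that, for some $k:S\to[0,1]$ and a.\,e.\ $(t,\xi)\in I\times S$,
\[
u(t,\ell(t,\xi))=k(\xi),\qquad b(\xi)=f'(k(\xi)).
\]
Then $b$ is Lipschitz. With $J\coloneqq1+(t-\bar t)\,b'(\xi)$, for a.\,e.\ $\xi\in S$ the function $t\mapsto J(t,\xi)\,Z(t,\ell(t,\xi))$ is essentially non-increasing in $I$.
\end{lemma}

\begin{proof}
\step1{Change of variables} Since the segments are disjoint, the difference quotients of $b$ lie between $-1/(t_2-\bar t)$ and $1/(\bar t-t_1)$. Extend $b$ to $\R$ with the same bounds, by continuity and affine interpolation. Then $(t,\xi)\mapsto(t,\ell(t,\xi))$ is a locally bi-Lipschitz homeomorphism of $I\times\R$ with Jacobian $J>0$. We regard all functions as functions of $(t,\xi)$.

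Fix $\psi\in\mathrm C_c^\infty(I)$ with $\psi\ge0$ and $\int\psi=1$. For a Radon measure $\tau$ on $I\times\R$, let $\tau_\psi$ be the projection of $\psi\tau$ onto the $\xi$-axis. Suppose that $\pt a+\px F=\tau$, with $a$ and $F$ bounded. Testing with functions of the form $\psi(t)\chi(\xi)$ shows that
\begin{align}\label{eq:P}
P(\xi)\coloneqq\int\psi\,(F-ba)\dd t\qquad\text{satisfies}\qquad \partial_\xi P=\int\psi'Ja\dd t+\tau_\psi.
\end{align}
In particular, $P$ agrees almost everywhere with a locally $\mathrm{BV}$ function.

\step2{Conservation of mass} Take $a=u$ and $F=f(u)$, and put $z\coloneqq\zeta(k)$. Then $P$ is Lipschitz. Almost everywhere on $S$, we have $P=z^2$ by \eqref{eq:zeta}, and $P'=k\int\psi'J\dd t=-kb'$. After removing a null set from $S$, we conclude that $z$ is differentiable relative to $S$ wherever $z>0$, with
\begin{align}\label{eq:zprime}
\lambda(k)\,z'=-\tfrac12b'.
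\end{align}

\step3{The dissipation has zero density on $S$} Take $a=\eta_0(u)$, $F=q_0(u)$, and $\tau=-\mm$. Almost everywhere on $S$ we have $P=Q(k)$, where $Q\coloneqq q_0-f'\eta_0$ satisfies $Q'=-\eta_0f''$. We claim that $P'=-\eta_0(k)\,b'$ a.\,e.\ on $S$.

Consider first the set where $k$ lies in a given component of $\{f''\ne0\}$. There $k$ is a smooth function of $b$, and the claim follows from the chain rule at density points. On the set where $f''(k)=0$, both $P=Q(k)$ and $b=f'(k)$ take values in null sets, by Sard's lemma. Hence $P'=b'=0$ almost everywhere on that set, and the claim is proved.

On $S$ we also have $\int\psi'Ja\dd t=-\eta_0(k)\,b'$. By \eqref{eq:P}, it follows that
\begin{align}\label{eq:density}
\lim_{h\searrow0}\frac{\mm_\psi([\xi,\xi+h])}h=0\qquad\text{for a.\,e. }\xi\in S.
\end{align}

\step4{The oscillations} Take $a=E_\kappa$ and $F=(V(u)-\kappa\lambda(u))E_\kappa$. By \eqref{eq:E}, $\tau$ is a measure with $\tau\le C\mm$. By \eqref{eq:zeta}, on $S$ we have
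\[
P=(z-\kappa)N_\kappa,\qquad\text{where}\quad N_\kappa(\xi)\coloneqq\lambda(k(\xi))\int\psi E_\kappa\dd t.
\]
Therefore, after removing another null set from $S$,
\begin{align}\label{eq:twopoint}
(z(\xi')-\kappa)N_\kappa(\xi')-(z(\xi)-\kappa)N_\kappa(\xi)\le\int_\xi^{\xi'}\!\!\int\psi'JE_\kappa\dd t\dd r+C\,\mm_\psi([\xi,\xi'])
\end{align}
for all $\xi<\xi'$ in $S$ and all rational $\kappa\ge\kappa_0$. By continuity in $\kappa$, this holds for all $\kappa\ge\kappa_0$.

Almost every $\xi\in S$ is a density point of $S$, satisfies \eqref{eq:density}, and is a Lebesgue point of $\mathds 1_SN_\kappa$ and of $\int\psi'JE_\kappa\dd t$ for all rational $\kappa\ge\kappa_0$. By the uniform Lipschitz dependence on $\kappa$, it is then a Lebesgue point for all $\kappa\ge\kappa_0$.

Fix such a point with $z(\xi)>\kappa_0$, and choose $\kappa=z(\xi)$ in \eqref{eq:twopoint}. Divide by $\xi'-\xi$, and let $\xi'\searrow\xi$ along a sequence in $S$ on which $N_\kappa(\xi')\to N_\kappa(\xi)$. By \eqref{eq:ThetaE} and \eqref{eq:zprime},
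\[
-\frac12\,b'(\xi)\int\psi\,\Theta\dd t\le\int\psi'J\,\Theta\dd t.
\]
Letting $\psi$ range over a countable dense family, we obtain $\pt(J\Theta)\le\frac12b'\Theta$ in $I$, for a.\,e.\ $\xi\in S$ with $z(\xi)>\kappa_0$. Since $\pt J=b'$, this is equivalent to $\pt(\sqrt J\,\Theta)\le0$. Hence $J\Theta^2$ is essentially non-increasing. On the segments with $z(\xi)\le\kappa_0$, we have $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:u}]
\step1{The initial time} Fix $T>0$ and, for $\kappa\ge\kappa_0$, set
\[
\Delta_{\eps,\kappa}(t)\coloneqq\int_\R\theta\,\big[\Phi_\kappa(u_\eps,w_\eps)-\Phi_\kappa(u,u)\big](t,x)\dd x.
\]
Test \eqref{eq:balance-u} with $\theta$, and use \eqref{eq:diss}, Theorem~\ref{th:w}, and the continuity of $u$ in time. This gives
\begin{align}\label{eq:Delta}
\Delta_{\eps,\kappa}(t_2)\le\Delta_{\eps,\kappa}(t_1)+\varpi(t_2-t_1)+o(1)\qquad\text{for }0\le t_1\le t_2\le T.
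\end{align}
Here $\varpi$ is a modulus of continuity that does not depend on $\eps$ or on $\kappa\ge\kappa_0$, and $o(1)\to0$ as $\eps\searrow0$, uniformly in $t_1$ and $t_2$.

Since $\Delta_{\eps,\kappa}(0)\to0$, in the limit we obtain
\[
\int_\R\theta\,\big(E_\kappa-\Phi_\kappa(u,u)\big)\dd x\le\varpi(t)\qquad\text{for a.\,e. }t\le T.
\]
The integrand is non-negative by Jensen's inequality, and it vanishes for $\kappa\ge\max\lambda$. Where $\zeta(u)>\kappa_0$, we have
\[
\int_{\zeta(u)}^\infty\big(E_\kappa-\Phi_\kappa(u,u)\big)\dd\kappa=\frac{\lambda(u)}2\int\big((a-u)^+\big)^2\dd\nu(a)\ge\frac{\kappa_0}2\,\Theta^2.
\]
Integrating in $\kappa$, we conclude that
\begin{align}\label{eq:trace}
\int_\R\theta(x)\,Z(t,x)\dd x\le C\varpi(t)\qquad\text{for a.\,e. }t\le T.
\end{align}

\step2{The set $\mathcal C$} We now use Proposition~\ref{prop:BM}. Fix a rational $\bar t>0$, and consider the segments of $\mathcal C$ that reach time $2\bar t$. Their positions at time $\bar t$ form a Borel set, being a monotone image of a time slice of $\mathcal C$. Let $S$ be its intersection with a bounded interval. Lemma~\ref{lm:tube}, with $I=\,]0,2\bar t[$, gives
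\[
\int_{\ell(t,S)}Z(t,x)\dd x\le\int_{\ell(s,S)}Z(s,x)\dd x\qquad\text{for a.\,e. }0<s<t<2\bar t.
\]
By \eqref{eq:trace}, the right-hand side tends to zero as $s\searrow0$. Hence $Z=0$ almost everywhere on $\mathcal C$, except possibly at the upper endpoints of the maximal segments.

These endpoints form a null set, by a counting argument from \cite{ADL04}. Suppose that the endpoints at time $t$ have measure $m>0$. The corresponding segments are disjoint and issue from time zero, so at each time $s\in\,]0,t[$ they occupy a set of measure at least $ms/t$. For fixed $s$, the sets arising from different values of $t>s$ are disjoint. Thus there are only countably many such $t$, and Fubini's theorem applies.

\step3{The set $\mathcal B$} Let $\Omega$ be one of the regions in Proposition~\ref{prop:BM}(b). There $u$ is locally $\mathrm{BV}$ and $b\coloneqq f'(u)$ is locally Lipschitz. By Lax's inequalities, every jump of $u$ inside $\Omega$ travels with speed $b$. The chain rule in $\mathrm{BV}$ then gives $\pt u+b\,\px u=0$ in the sense of measures. So $u$ is constant along almost every integral curve of $b$, and these curves are segments.

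Lemma~\ref{lm:tube} therefore applies in a neighborhood of each point of $\Omega$. In the original variables, its conclusion reads
\begin{align}\label{eq:Z}
\pt Z+\px(bZ)\le0\qquad\text{in }\Omega.
\end{align}
Let $\chi$ be smooth and non-decreasing, with $\chi=0$ on $]-\infty,1]$ and $\chi=1$ on $[2,\infty[$. Set
\[
\chi_\delta\coloneqq\chi\Big(\frac{x-\Gamma_-(t)}\delta\Big)\,\chi\Big(\frac{\Gamma_+(t)-x}\delta\Big).
\]
By \eqref{eq:Lax} and dominated convergence, $\iint_\Omega(\pt\chi_\delta+b\,\px\chi_\delta)^+\dd x\dd t\to0$ as $\delta\searrow0$. Testing \eqref{eq:Z} with $\psi(t)\chi_\delta$ thus shows that
\[
t\mapsto\int_{\Gamma_-(t)}^{\Gamma_+(t)}Z(t,x)\dd x
\]
is essentially non-increasing. This function is bounded by $\Gamma_+(t)-\Gamma_-(t)$, which tends to zero as $t\searrow t_0$. Hence $Z=0$ almost everywhere in $\Omega$.

\step4{Convergence in space-time} The set $\mathcal A$ is negligible, so $Z=0$ almost everywhere. As $\kappa_0$ is arbitrary, $\nu=\delta_u$ almost everywhere on $\{\zeta(u)>0\}$. The same holds on $\{u=0\}\cup\{u=1\}$, because $\nu$ is supported in $[0,1]$ and has barycenter $u$.

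Every sequence $\eps\searrow0$ has a subsequence that generates a Young measure, so the first assertion follows. If $V'<0$ in $]0,1[$, we obtain $u_\eps\to u$ in $\Lloc(\R_+\times\R)$.

\step5{Uniformity in time} Assume $V'<0$ in $]0,1[$ and fix $\kappa>0$. By Step~4, $\Delta_{\eps,\kappa}\to0$ in $\mathrm L^1(0,T)$. Let $\delta>0$. If $t_2\ge\delta$, average \eqref{eq:Delta} over $t_1\in[t_2-\delta,t_2]$; otherwise, take $t_1=0$. Letting $\eps$ and then $\delta$ tend to zero, we get
\[
\limsup_{\eps\searrow0}\ \sup_{t\le T}\Delta_{\eps,\kappa}(t)\le0.
\]

Now let $t_\eps\to t_\ast$ in $[0,T]$, and let $\nu^\ast$ be a Young measure generated by a subsequence of $u_\eps(t_\eps,\cdot)$. By Theorem~\ref{th:w}, its barycenter is $u_\ast\coloneqq u(t_\ast,\cdot)$. The last display and Jensen's inequality give
\[
\int\Phi_\kappa(a,u_\ast)\dd\nu^\ast(a)=\Phi_\kappa(u_\ast,u_\ast)\qquad\text{a.\,e. in }\R.
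\]
This holds for all rational $\kappa>0$, and hence for all $\kappa>0$ outside a single null set. Choosing $\kappa=\zeta(u_\ast)$ where $0<u_\ast<1$, we find $\nu^\ast=\delta_{u_\ast}$. This equality is automatic where $u_\ast\in\{0,1\}$. Thus $u_\eps(t_\eps)\to u(t_\ast)$ in $\Lloc(\R)$, which proves the uniform convergence.
\end{proof}

\section{Proof of Theorem~\ref{th:counter}}\label{sec:counter}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
The datum is invariant under dilations, so $u_\eps(t,x)=u_1(t/\eps,x/\eps)$. We therefore study the solution $u_1$ with $\eps=1$. By \eqref{eq:max}, $\frac14\le u_1\le\frac34$.

\step1{Lagrangian formulation} For $m\in\R$, let $X(t,m)$ be the trajectory of $v_1$ whose initial position is determined by $\int_0^{X(0,m)}u_0\dd x=m$. The mass between $X(t,m)$ and $X(t,m')$ equals $m'-m$ at all times. Set
\[
Y(t,m)\coloneqq X(t,m)-\tfrac t2-2m,\qquad d(t,m)\coloneqq Y(t,m+\tfrac12)-Y(t,m).
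\]
Then $Y(0,m)=\frac23m^-+2m^+$ and $d=X(t,m+\frac12)-X(t,m)-1$. Moreover,
\[
\tfrac12-w_1(t,X(t,m))=\int_{X(t,m)+1}^{X(t,m+1/2)}u_1\dd x=\vartheta\,d\qquad\text{for some }\vartheta\in[\tfrac14,\tfrac34].
\]
Hence $\pt Y=\vartheta(\alpha d^+-d^-)$. In particular, $|\pt Y|\le1$ and
\begin{align}\label{eq:Y}
-d^-\le\pt Y\le H(d)\coloneqq\alpha d^+-\tfrac14d^-.
\end{align}

\step2{Lower bounds} Fix $m_0\in\R$, and let $c_0$ be the minimum of $Y(0,\cdot)$ on $m_0+\frac12\Z$. By \eqref{eq:Y},
\[
\pt\big(c_0-Y(t,m)\big)^+\le\big(c_0-Y(t,m+\tfrac12)\big)^+.
\]
Gronwall's lemma, applied to the supremum over the lattice, shows that $Y\ge c_0$ on $m_0+\frac12\Z$ at all times. With $m_0=0$ and $m_0=\frac18$, we obtain
\begin{align}\label{eq:lower}
y_n(t)\coloneqq Y(t,-\tfrac n2)\ge0,\qquad Y(t,-\tfrac n2+\tfrac18)\ge\tfrac14\qquad\text{for all }n\in\Z.
\end{align}

\step3{An upper bound} We have $\dot y_n\le H(y_{n-1}-y_n)$ and $y_n(0)\le|n|$. Let $R\coloneqq2^{12}$, so that $\alpha R\le\frac1{16}$, and define
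\[
P_n\coloneqq R^{-n-1}e^{t/16},\qquad Q_n\coloneqq R^{n-1}e^{-3t/16},\qquad z_n\coloneqq P_n+Q_n+\tfrac1{16}\big(1-e^{-t/16}\big).
\]
Then $z_n(0)\ge|n|$. Also, $z_{n-1}-z_n=p_n-r_n$, where $p_n\coloneqq(R-1)P_n$ and $r_n\coloneqq(1-1/R)Q_n$. These quantities satisfy
\[
\dot P_n\ge\alpha p_n,\qquad \dot Q_n\ge-\tfrac14r_n,\qquad \min\{p_n,r_n\}\le\sqrt{RP_nQ_n}=\tfrac1{64}e^{-t/16}.
\]
Distinguishing the cases $p_n\ge r_n$ and $p_n<r_n$, we find
\[
H(z_{n-1}-z_n)\le\alpha p_n-\tfrac14r_n+\tfrac14\min\{p_n,r_n\}\le\dot z_n.
\]
The function $H$ is non-decreasing and $1$-Lipschitz, and so
\[
\frac{\mathrm d}{\mathrm dt}(y_n-z_n)^+\le(y_{n-1}-z_{n-1})^+.
\]
Since $y_n\le|n|+t$, the quantity $\sup_n(y_n-z_n)^+$ is locally bounded in time. Gronwall's lemma then gives $y_n\le z_n$. In particular,
\begin{align}\label{eq:upper}
y_n(t)\le\frac1{16}+\frac2R\le\frac18\qquad\text{whenever}\quad\frac t{16}\le n\log R\le\frac{3t}{16}.
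\end{align}

\step4{Conclusion} Let $(t,n)$ be as in \eqref{eq:upper}. Then $X(t,-\frac n2)$ lies within $\frac18$ of $\frac t2-n$. The cell $[X(t,-\frac n2),X(t,-\frac n2+\frac12)]$ has mass $\frac12$. Its subinterval $[X(t,-\frac n2),X(t,-\frac n2+\frac18)]$ has mass $\frac18$. By \eqref{eq:lower} and \eqref{eq:upper}, the length of this subinterval is
\[
\tfrac14+Y(t,-\tfrac n2+\tfrac18)-y_n(t)\ge\tfrac38.
\]
The integral of $|u_1-\frac12|$ over the cell is therefore at least $\frac3{16}-\frac18=\frac1{16}$.

We now rescale. Fix $t>0$ and let
\[
W_t\coloneqq\Big\{x:\ \frac t{16}<\Big(\frac t2-x\Big)\log R<\frac{3t}{16}\Big\}\subset\,\Big]0,\frac t2\Big[.
\]
Up to a set of length $O(\eps)$, each interval $K\subset W_t$ is a union of $|K|/\eps+O(1)$ rescaled cells. Hence
\[
\lim_{\eps\searrow0}\int_Ku_\eps(t,x)\dd x=\frac{|K|}2,\qquad \liminf_{\eps\searrow0}\int_K\Big|u_\eps(t,x)-\frac12\Big|\dd x\ge\frac{|K|}{16}.
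\]
By Theorem~\ref{th:w}, $u_\eps(t)$ converges weakly to $u(t)$. The first limit thus shows that $u(t)=\frac12$ on $W_t$. The second gives the asserted bound, with $c=1/(128\log R)$. Finally, any strong limit of $u_{\eps_n}$ would have to be $u$, and this is excluded by Fatou's lemma.
\end{proof}

\section{Conclusions and future directions}\label{sec:conclusion}

Under the standing assumptions \eqref{ass:u0}--\eqref{ass:gamma}, the nonlocal impact always converges strongly to the entropy solution, whereas the density need not. The density does converge strongly, for every kernel and every datum, if $V$ is smooth and $V'<0$ in $]0,1[$.

Three questions are not settled here. First, the constant in \eqref{eq:soft} comes from compactness, so we obtain no rate. We do not know whether the rate $\sqrt\eps$, proved in \cite{CCMS23} for convex kernels and $\mathrm{BV}$ data, extends to all kernels. Second, for smooth $V$, we have not proved strong convergence of $u_\eps$ on the set where $0<u<1$ and $V'(u)=0$. Third, the regularity of $V$ that separates Theorem~\ref{th:u} from Theorem~\ref{th:counter} is unknown; the case $V\in\mathrm C^1$ seems the natural one to examine.

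\end{document}
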